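\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\operatorname{cong}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cover}{\textnormal{\texttt{CutCover}}}
\newcommand{\torso}[2]{#1\langle #2\rangle}

\title{Constant-quality flow sparsifiers of quasi-polynomial size\\ for vertex capacities and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that undirected networks with \emph{vertex} capacities have flow sparsifiers of constant quality and quasi-polynomial size. Let $G$ have unit vertex capacities and $k$ terminals, and fix $\eps>0$. In deterministic polynomial time we compute a graph on $k^{O(\log k)}$ vertices in which every multicommodity demand between the terminals has the same optimal congestion as in $G$, up to a factor of $3+\eps$. If $G$ has maximum degree $\Delta$, then $(k\Delta)^{O(\log k)}$ vertices suffice for the factor $1+\eps$.

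Chuzhoy [STOC 2012] obtained constant quality and quasi-polynomial size for edge capacities. For vertex capacities, the best quality we know how to derive from earlier work at quasi-polynomial size is $O(\log k)$. Our result extends to ar\-bi\-trary capacities of at least one, with the total terminal capacity in place of $k$, and to hypergraphs, with no dependence on the rank.

The construction adapts an idea from the vertex multicut-mimicking networks of Eiben, Sharma and Wahlstr\"om [arXiv 2026]: the part of a separator that is seen by many components need not be paid for in the recursion.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many routing problems concern a large network in which only a few vertices, the terminals, send or receive traffic. The rest of the network matters only through the demands that it can carry. A \emph{flow sparsifier}, introduced by Leighton and Moitra~\cite{LM10} after Moitra's work on cuts~\cite{Moi09}, is a small network on the same terminals that carries approximately the same demands.

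This paper is about networks whose capacities lie on the vertices. Let $G$ be an undirected graph and let $T\subseteq V(G)$ be a set of $k$ terminals. A \emph{demand} $d$ assigns a non-negative number to each pair of distinct terminals. A \emph{routing} of $d$ puts non-negative weights on paths, so that the $t$--$t'$ paths have total weight $d(t,t')$ for each pair. The \emph{load} of a vertex is the total weight of the paths that contain it, endpoints included. We write $\cg_G(d)$ for the least possible maximum load, which is $\infty$ if $d$ has no routing. A graph $H$ with $T\subseteq V(H)$ is a \emph{vertex-capacitated flow sparsifier of quality $\rho$} if
\[
 \cg_H(d)\le \cg_G(d)\le \rho\cdot\cg_H(d)\qquad\text{for every demand } d .
\]

Chuzhoy~\cite{Chu12} asked how small a sparsifier of constant quality can be, and proved a quasi-polynomial bound for edge capacities. We study the vertex-capacitated case of her question.

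\begin{center}
\emph{Do vertex-capacitated networks have flow sparsifiers of constant quality and quasi-polynomial size? Can they be found in polynomial time?}
\end{center}

We answer both parts positively. We know of no earlier construction of constant quality in this model, nor of a paper that singles out this case of the question. Table~\ref{tab:results} compares the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
\textbf{Capacities} & \textbf{Quality} & \textbf{Size} & \textbf{Time} & \textbf{Reference}\\
\hline
Edge & $O(\log k/\log\log k)$ & $k$ & polynomial & \cite{LM10,CLLM10,EGK14,MM10}\\
Edge, at least $1$ & $68+\eps$ & $C^{O(\log\log C)}$ & $n^{O(\log C)}2^C$ & \cite{Chu12}\\
\hline
Vertex, unit & $O(\log k)$ & $O(k^3)$ & polynomial & \cite{KW20,KK26} with \cite{FHL08}\\
Vertex, unit & $3+\eps$ & $k^{O(\log k)}$ & polynomial & Theorem~\ref{thm:main}\\
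Vertex, unit & $1+\eps$ & $(k\Delta)^{O(\log k)}$ & polynomial & Theorem~\ref{thm:degree}\\
Vertex, at least $1$ & $3+\eps$ & $C^{O(\log C)}$ & polynomial & Corollary~\ref{cor:cap}\\
\hline
Hyperedge, at least $1$ & $3+\eps$ & $C^{O(\log C)}$ & polynomial & Corollary~\ref{cor:hyper}\\
\hline
\end{tabular}
\caption{Flow sparsifiers for fixed $\eps>0$. Here $n$ is the number of vertices, $\Delta$ is the maximum degree and $C$ is the total capacity at the terminals.}
\label{tab:results}
\end{table}

\paragraph{Flow sparsifiers for edge capacities.}
A sparsifier that consists of the terminals alone can achieve quality $O(\log k/\log\log k)$~\cite{LM10,CLLM10,EGK14,MM10}, but not constant quality~\cite{LM10,MM10}. Chuzhoy~\cite{Chu12} allowed additional vertices. If all edge capacities are at least one and the edges at the terminals have total capacity $C$, she obtains quality $68+\eps$ with $C^{O(\log\log C)}$ vertices. When the size may depend on $k$ only, there are several obstacles. Exact sparsifiers of bounded size do not exist~\cite{KM23}, and contractions cannot give quality arbitrarily close to one at bounded size~\cite{CT24}. Chen, Tan and Yang~\cite{CTY26} recently showed that contractions cannot give constant quality with $k\cdot\mathrm{polylog}(k)$ vertices. See~\cite{AGK14} for positive results on special classes of graphs.

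\paragraph{Sparsifiers for vertex capacities.}
Vertex cuts are much better understood than vertex-capacitated flows. The cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KW20}, made deterministic by Koana and Kumabe~\cite{KK26}, preserves all minimum vertex cuts between terminal sets with $O(k^3)$ vertices. By the approximate max-flow min-vertex-cut theorem of Feige, Hajiaghayi and Lee~\cite{FHL08}, the same graph is a flow sparsifier of quality $O(\log k)$. The flow-cut gap can be logarithmic, so preserving two-way cuts does not by itself give more.

Beyond two-way cuts, Wahlstr\"om~\cite{Wah22} preserved all minimum edge multiway cuts at quasi-polynomial size. Eiben, Sharma and Wahlstr\"om~\cite{ESW26} then did so for vertex multiway cuts, with $k^{O(\log k)}$ vertices. Their main difficulty was that many components can be adjacent to one vertex separator. The same difficulty arises for flows, and their way around it is our starting point.

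\paragraph{Our result: Constant quality for vertex capacities.}
For $X\subseteq V(G)$, the \emph{torso} $\torso GX$ has vertex set $X$. Two of its vertices are adjacent if $G$ has a path between them with no internal vertex in $X$. Throughout, $0<\eps\le1$ and $k\ge2$, and polynomial time means polynomial in the input size and $1/\eps$.

\begin{theorem}[Vertex-capacitated flow sparsifier]\label{thm:main}
Given a graph $G$, a set $T$ of $k$ terminals and $\eps$, one can compute in deterministic polynomial time a set $X\supseteq T$ of size $(k/\eps)^{O(\eps^{-1}\log k)}$ such that $\torso GX$ is a vertex-capacitated flow sparsifier of quality $3+\eps$.
\end{theorem}

The factor $3$ is needed only to deal with vertices of very high degree.

\begin{theorem}[Bounded degree]\label{thm:degree}
If $G$ has maximum degree at most $\Delta\ge1$, one can compute in deterministic polynomial time a set $X\supseteq T$ of size $(k\Delta/\eps)^{O(\eps^{-1}\log k)}$ such that $\torso GX$ has quality $1+\eps$.
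\end{theorem}

\paragraph{Our result: General capacities and hypergraphs.}
If each vertex $v$ has a capacity $c(v)$, congestion is the largest ratio of load to capacity, and a torso inherits the capacities of its vertices. As in~\cite{Chu12}, we assume that all capacities are at least one.

\begin{corollary}[General capacities]\label{cor:cap}
Let $G$ have rational vertex capacities $c(v)\ge1$ and put $C:=\sum_{t\in T}c(t)$. In deterministic polynomial time one can compute $X\supseteq T$ of size $(C/\eps)^{O(\eps^{-1}\log(C/\eps))}$ such that $\torso GX$ has quality $3+\eps$.
\end{corollary}

In a hypergraph, a path is an alternating sequence of distinct vertices and distinct hyperedges in which consecutive items are incident. Loads and capacities are on the hyperedges.

\begin{corollary}[Hypergraphs]\label{cor:hyper}
Consider a hypergraph with rational hyperedge capacities $c(e)\ge1$ and terminal set $T$, with no isolated terminal. Put $C:=\sum_{t\in T}\sum_{e\ni t}c(e)$. In deterministic polynomial time one can compute a hypergraph flow sparsifier of quality $3+\eps$ with $(C/\eps)^{O(\eps^{-1}\log(C/\eps))}$ vertices and hyperedges, regardless of the rank.
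\end{corollary}

We do not obtain polynomial size, nor quality $1+\eps$ independently of the degree. In the special case of edge capacities, Chuzhoy's size bound is smaller than ours.

\paragraph{Related work.}
Besides~\cite{ESW26}, we draw on several known techniques. Replacing a part of the graph that can route its own boundary is Chuzhoy's method of good routers~\cite{Chu12}. Routing through a random intermediate vertex goes back to Valiant and Brebner~\cite{VB81}, and growing balls in a dual metric to Leighton and Rao~\cite{LR99}. We turn a cover into a partition by uncrossing, as is done in min-max partitioning~\cite{ST04,BFK14}. Treating two vertices with many disjoint paths between them as adjacent is familiar from treewidth algorithms~\cite{Bod96}.

\section{Technical overview}\label{sec:overview}

Consider a connected set $S$ of non-terminals. In a torso that omits $S$, the neighborhood of $S$ is a clique. This does little harm if all neighbors of $S$ can send one unit each to a common random vertex of $S$ with expected load close to one. We call such a random choice a \emph{hub}. If there is no hub, we would like to put a separator $Z\subseteq S$ into the sparsifier and recurse on the components of $S\setminus Z$.

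We can indeed find $Z$ so that every component has fewer neighbors than $S$. However, many components may each keep almost all neighbors of $S$. The resulting recurrence is no better than $f(c)\le 2f(c-1)$, which gives exponential size.

Eiben, Sharma and Wahlstr\"om~\cite{ESW26} meet this situation for multiway cuts, and call it the no-small-tail case. They show that if there are several large components, then most of the separator lies in a small set that can be computed in advance. They then measure the remaining work by the part of the separator outside that set (\cite[Lemma~5.2]{ESW26}). Two-way cut covering places the separators on which they recurse in one common set, so that no approximation of small-set vertex expansion is needed.

We keep both ideas. Their proofs exchange parts of an optimal cut and rely on a degree reduction that is proved for cuts, so we need different arguments for flows.

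\subsection{Algorithm overview}

We divide the neighbors of $S$ into \emph{private} and \emph{shared} vertices. Only private vertices count in the recursion. Any two shared vertices are joined by so many disjoint paths that flow between them can be rerouted at negligible cost. There are three ingredients.

\paragraph{Splitting.}
Fix a small $\gamma>0$. If the private vertices have no hub, linear programming duality gives vertex lengths under which every vertex is a bad center. A ball around each center then misses at least $1+\gamma$ private vertices for every new boundary vertex that it creates. Cut covering moves the boundaries of all these balls into one set of polynomial size, and uncrossing yields the separator $Z$.

\paragraph{Phases.}
Let $R$ be the set at which the current phase began. We keep splitting a descendant of $R$ as long as it is adjacent to two neighbors of $R$ that have few disjoint connections in $R$. Only polynomially many descendants are of this kind. In any other descendant, all neighbors inherited from $R$ become shared, and a new phase begins. The number of private vertices has then dropped by a factor of $1+\gamma$. So at most $O(\gamma^{-1}\log k)$ phases are nested.

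\paragraph{Routing.}
When the private vertices have a hub, we must still route flow from private to shared vertices, although the shared ones may be poorly connected to the hub. The hub makes all private vertices interchangeable. What remains is a single-commodity flow, for which one more use of cut covering is exact. The trip to the hub, the trip back and the single-commodity flow account for the factor $3$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:outline} states two main lemmas and derives Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:nohub} and~\ref{sec:hub}. Section~\ref{sec:ext} proves Theorem~\ref{thm:degree} and the corollaries, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and undirected. For $S\subseteq V(G)$, the set $N_G(S)$ consists of the vertices outside $S$ with a neighbor in $S$, and $N_G[S]:=S\cup N_G(S)$. We omit the subscript for the input graph $G$. We identify a connected component with its vertex set. For a function $f$ on vertices, $f(U):=\sum_{u\in U}f(u)$. A $(P,Q)$-\emph{separator} is a vertex set that meets every path from $P$ to $Q$, including paths of length zero. It may intersect $P\cup Q$.

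A routing by walks can be shortened to a routing by paths without increasing any load. If $T\subseteq X$, the vertices of $X$ on a path between terminals form a path in $\torso GX$. Hence
\begin{equation}\label{eq:easy}
 \cg_{\torso GX}(d)\le\cg_G(d)\qquad\text{for every demand } d .
\end{equation}

We use the cut-covering lemma~\cite{KW20,KK26} in the form given in~\cite[Lemma~3.1]{ESW26}.

\begin{lemma}[Cut covering]\label{lem:cover}
There is a constant $c_0\ge1$ with the following property. Given a graph $H$ and $B\subseteq V(H)$, one can compute in deterministic polynomial time a set $M$ with $B\subseteq M\subseteq V(H)$ and $|M|\le c_0|B|^3$ such that, for every $B_0\subseteq B$ and all possibly overlapping $P,Q\subseteq B\setminus B_0$, the set $M\setminus B_0$ contains a minimum $(P,Q)$-separator of $H-B_0$.
\end{lemma}

We denote this set by $\cover(H,B)$.

\section{Proof of Theorem~\ref{thm:main}: components and outline}\label{sec:outline}

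Fix the parameters
\[
 \gamma:=\frac1{\lceil 5/\eps\rceil},\qquad
 z:=\bigl\lceil c_0(k+4k^2/\gamma^2)^3\bigr\rceil,\qquad
 q:=k+z,\qquad
 m:=\frac{(k+1)q}{\gamma}.
\]
The integers $z$, $q$ and $m$ are polynomial in $k/\eps$.

\begin{definition}[Region]
A \emph{region} is a pair $(S,A)$ such that $S\subseteq V(G)\setminus T$ induces a connected graph, $|N(S)|\le k$ and $\emptyset\ne A\subseteq N(S)$. The vertices of $A$ are \emph{private}, and those of $N(S)\setminus A$ are \emph{shared}.
\end{definition}

\begin{definition}[Hub]
A \emph{star} of a region $(S,A)$ consists of a center $v\in S$ and, for each $a\in A$, an $a$--$v$ path $P_a$ whose vertices other than $a$ lie in $S$. A \emph{$\rho$-hub} is a probability distribution on stars such that $\sum_{a\in A}\Pr[u\in P_a]\le\rho$ for every $u\in S$.
\end{definition}

\begin{definition}[Rich pair]
Two distinct vertices $x,y$ are \emph{rich in} a set $S$ if $G$ has $m$ paths from $x$ to $y$ whose interiors are nonempty, pairwise disjoint and contained in $S$.
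\end{definition}

Richness can be tested by a maximum flow computation. A pair that is not rich in $S$ lies in the neighborhoods of fewer than $m$ members of any family of disjoint connected subsets of $S$.

\paragraph{The two main lemmas.}
The first lemma makes progress when there is no hub. The second deals with a region that has one.

\begin{lemma}[Splitting]\label{lem:split}
There is a deterministic polynomial-time algorithm that, given a region $(S,A)$, either
\begin{enumerate}
\item correctly reports that $(S,A)$ has a $(1+2\gamma)$-hub, or
\item returns a nonempty set $Z\subseteq S$ with $|Z|\le z$ such that every component $D$ of $G[S\setminus Z]$ satisfies
\begin{equation}\label{eq:split}
 |N(D)\cap A|+(1+\gamma)\,|N(D)\cap Z|<|A| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{lemma}[Routing through a hub]\label{lem:route}
Let $(S,A)$ be a region with a $\rho$-hub, and let $M:=\cover(G[N[S]],N(S))$. Consider a finite family of weighted walks in $G[N[S]]$, each from a vertex of $A$ to a vertex of $N(S)$. Let $\kappa(u)$ be the total weight of the walks that contain $u$, and suppose that $\kappa(u)\le1$ for all $u\in M$.

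Then each walk can be replaced by a randomly chosen walk in $G[N[S]]$ with the same ends, so that the expected total weight of the new walks with $u$ as an internal vertex is at most $2\rho+1$ for $u\in S$, and at most $\kappa(u)$ for $u\in N(S)$.
\end{lemma}

\subsection{The decomposition}

We build a rooted tree whose nodes are vertex sets. The root is $V(G)\setminus T$, and its children are the components of $G-T$. Such a component $D$ is a \emph{discarded leaf} if all pairs in $N(D)$ are rich in the root. Otherwise the region $(D,N(D))$ \emph{opens a phase}, and belongs to that phase.

Let $(S,A)$ be an unprocessed region in the phase opened by $(R,A_R)$. Apply Lemma~\ref{lem:split}. If it reports a hub, then $S$ is a \emph{hub leaf}, and we put $M_S:=\cover(G[N[S]],N(S))$. Otherwise $S$ is a \emph{split node} with separator $Z_S$, and its children are the components $D$ of $G[S\setminus Z_S]$. For each child we use the first rule that applies.
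\begin{enumerate}
\item[(R1)] If all pairs in $N(D)$ are rich in $S$, then $D$ is a discarded leaf.
\item[(R2)] If all pairs in $N(D)\cap N(R)$ are rich in $R$, then $(D,N(D)\setminus N(R))$ opens a new phase.
\item[(R3)] Otherwise $(D,A_D)$ joins the phase of $S$, where $A_D:=N(D)\cap(A\cup Z_S)$.
\end{enumerate}
When no unprocessed region remains, we put
\[
 X_0:=T\cup\bigcup_{S\text{ split node}}Z_S,
 \qquad
 X:=X_0\cup\bigcup_{S\text{ hub leaf}}M_S .
\]
The components of $G-X_0$ are exactly the hub leaves and the discarded leaves. For every hub leaf $S$ we have $M_S\subseteq X$ and $|M_S|\le c_0k^3\le z$.

\begin{lemma}[Invariants]\label{lem:inv}
Let $(S,A)$ belong to the phase opened by $(R,A_R)$.
\begin{enumerate}
\item[(a)] $(S,A)$ is a region.
\item[(b)] Every pair of shared vertices of $(S,A)$ is contained in $N(R')$ and rich in $R'$, for some split node $R'$.
\item[(c)] $N(S)\setminus N(R)\subseteq A$ and $|A|+\gamma|N(S)\setminus N(R)|\le|A_R|$.
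\item[(d)] Every child of $S$ that is not discarded has fewer than $|A|$ private vertices. If it opens a phase, it has at most $|A_R|/(1+\gamma)$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) hold for the children of the root, and (c) is trivial whenever $S=R$. Assume (a)--(c) for a split node $(S,A)$, write $Z:=Z_S$, and let $D$ be a child that is not discarded. Define $A_D$ as in (R3). We prove (d) for $S$ and (a)--(c) for $D$.

We have $N(D)\subseteq N(S)\cup Z$, and~\eqref{eq:split} says that
\begin{equation}\label{eq:child}
 |A_D|+\gamma|N(D)\cap Z|<|A| .
\end{equation}
Since $N(D)\setminus A_D\subseteq N(S)\setminus A$, it follows that $|N(D)|\le|N(S)|\le k$. Moreover,
\[
 N(D)\setminus N(R)\subseteq\bigl(N(S)\setminus N(R)\bigr)\cup\bigl(N(D)\cap Z\bigr).
\]
Together with (c) and~\eqref{eq:child}, this gives
\begin{equation}\label{eq:drift}
 N(D)\setminus N(R)\subseteq A_D,
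 \qquad
 |A_D|+\gamma|N(D)\setminus N(R)|\le|A_R| .
\end{equation}
The set $N(D)\cap Z$ is nonempty, because $G[S]$ is connected and $Z\ne\emptyset$. It is disjoint from $N(R)$, because $Z\subseteq R$. So under either rule the private set of $D$ is a nonempty subset of $A_D$. This proves (a) and the first statement of (d).

Under (R3), the shared vertices of $D$ are shared in $S$, which gives (b), and~\eqref{eq:drift} is (c). Under (R2), the shared vertices of $D$ are those of $N(D)\cap N(R)$, so (b) holds with $R'=R$. In this case~\eqref{eq:drift} yields $(1+\gamma)|N(D)\setminus N(R)|\le|A_R|$, which completes (d).
\end{proof}

\begin{lemma}[Size]\label{lem:size}
The set $X$ is computed in deterministic polynomial time, and $|X|=(k/\eps)^{O(\eps^{-1}\log k)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}(d), a path from the root contains at most $k$ regions. Nodes of equal depth are disjoint. Hence the tree has $O(k|V(G)|)$ nodes, and each takes polynomial time.

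Consider the phase opened by $(R,A_R)$. Every other region of this phase was created by (R3), so its neighborhood contains a pair from $N(R)$ that is not rich in $R$. There are at most $k^2$ such pairs, and each is in the neighborhood of fewer than $m$ nodes of any given depth below $R$. Thus the phase has at most $1+mk^3\le 2mk^3$ regions.

If a child of a split node $S$ is not discarded, its neighborhood contains a pair from $N(S)\cup Z_S$ that is not rich in $S$. So $S$ has at most $mq^2$ such children. The same bound holds for the root.

Put $K:=2m^2k^3q^2$. The root starts at most $K$ phases, and each phase directly starts at most $K$ others. By Lemma~\ref{lem:inv}(d), at most $1+\log_{1+\gamma}k=O(\eps^{-1}\log k)$ phases are nested. Hence there are $K^{O(\eps^{-1}\log k)}$ regions. Each adds at most $z$ vertices to $X$.
\end{proof}

\subsection{Lifting a routing from the torso}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
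In view of~\eqref{eq:easy} and Lemma~\ref{lem:size}, it remains to prove the upper bound on $\cg_G(d)$. By scaling, it suffices to turn a routing in $\torso GX$ with all loads at most $1$ into a routing of the same demand in $G$ with all loads at most $3+5\gamma$.

\emph{Visits.}
Take a path of the routing, and replace each of its edges by a path of $G$ with no internal vertex in $X$. This gives a walk in which every vertex of $X$ occurs at most once. Cut the walk at its vertices in $X_0$. Each part is either an edge within $X_0$ or has its interior in one leaf. Merge consecutive parts whose interiors lie in the same leaf $S$, and call the resulting walks \emph{visits} to $S$. A visit to $S$ is a walk in $G[N[S]]$ with distinct ends in $N(S)$. It inherits the weight of its path.

A vertex of $X$ lies on at most two visits of the same walk. If it lies on two, they are consecutive, and so they are visits to different leaves. Therefore, for every $u\in X$,
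\begin{equation}\label{eq:visits}
\parbox{0.82\textwidth}{the visits to any one leaf that contain $u$ have total weight at most $1$, and all visits that contain $u$ have total weight at most $2$.}
\end{equation}
We now replace each visit by a randomly chosen walk with the same ends.

\emph{Visits between rich pairs.}
Consider a visit to a discarded leaf, or a visit to a hub leaf with two shared ends. By the rule for discarding or by Lemma~\ref{lem:inv}(b), its ends are rich in some node $S$. Moreover, either $S$ is the root and both ends lie in $T$, or $S$ is a split node and both ends lie in $N(S)\cup Z_S$. Assign the visit to $S$, and replace it by one of the $m$ paths that witness richness, chosen uniformly.

The ends of the visits assigned to $S$ lie in a set of at most $q$ vertices of $X_0$. Each visit has two ends, so by~\eqref{eq:visits} these visits have total weight at most $q$. The interiors of their replacements put expected load at most $q/m$ on each vertex of $S$, and none elsewhere. A vertex lies in the root and in at most $k$ split nodes. So it receives expected load at most $(k+1)q/m=\gamma$ in this way.

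\emph{The other visits.}
Let $(S,A)$ be a hub leaf. Each remaining visit to $S$ has a private end, and we orient it to start there. Let $\kappa_S(u)$ be the total weight of these visits that contain $u$. By~\eqref{eq:visits}, Lemma~\ref{lem:route} applies with $\rho=1+2\gamma$. The interiors of the new walks put expected load at most $3+4\gamma$ on each vertex of $S$, and at most $\kappa_S(u)$ on each $u\in N(S)$.

\emph{Total load.}
Concatenate the replacements and the unchanged edges, and weight each resulting walk by its probability times the weight of the original path. This routes the same demand in $G$. A vertex outside $X_0$ lies in exactly one leaf and has load at most $(3+4\gamma)+\gamma$. A vertex $u\in X_0$ receives load at most $1$ from the walks whose original path contained it. By~\eqref{eq:visits}, it receives at most $\sum_S\kappa_S(u)\le2$ more from the hub leaves. It also receives at most $\gamma$ from rich pairs. All loads are thus at most $3+5\gamma\le3+\eps$.
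\end{proof}

\section{The case without a hub}\label{sec:nohub}

This section proves Lemma~\ref{lem:split}. Fix a region $(S,A)$, and put $c:=|A|$ and $H:=G[S\cup A]$. For $Y\subseteq S$ define
\[
 w(Y):=|N_H(Y)\cap A|+(1+\gamma)\,|N_H(Y)\cap S| .
\]
Then $w(S)=c$, and~\eqref{eq:split} is the condition $w(D)<c$.

Let $\ell\colon S\to\mathbb R_{\ge0}$ be a length function with $\ell(S)=1$. For $U\subseteq S$ and $u,v\in U$, let $\dist_U(v,u)$ be the least total length of the vertices of a $v$--$u$ path in $G[U]$, both ends included. For $a\in A$ and $v\in S$ put
\[
 \delta(a,v):=\min\{\dist_S(v,u):u\in N(a)\cap S\}.
\]
Given $U$, a center $v\in U$ and $r>0$, define the \emph{ball} and the \emph{layer}
\begin{align*}
 I(r)&:=\{u\in U:\dist_U(v,u)<r\},\\
 \Lambda(r)&:=\{u\in U:\dist_U(v,u)-\ell(u)<r\le\dist_U(v,u)<\infty\}.
\end{align*}
A vertex $u$ is in $\Lambda(r)$ only for $r$ in an interval of length $\ell(u)$. If $u\in U$ is adjacent to $u'\in I(r)$, then $\dist_U(v,u)-\ell(u)\le\dist_U(v,u')<r$. Hence
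\begin{equation}\label{eq:layers}
 \int_0^\infty|\Lambda(r)|\,dr\le1,
 \qquad
 N(I(r))\cap U\subseteq\Lambda(r).
\end{equation}
Balls and layers change at no more than $2|U|$ values of $r$, so all radii below can be found by enumeration.

\subsection{Three supporting lemmas}

\begin{lemma}[Dual certificate]\label{lem:dual}
In deterministic polynomial time one can either conclude that $(S,A)$ has a $(1+2\gamma)$-hub, or find $\ell$ with $\ell(S)=1$ such that $\sum_{a\in A}\delta(a,v)>1+2\gamma$ for every $v\in S$.
\end{lemma}

\begin{proof}
Consider the zero-sum game in which one player picks a star, the other picks $u\in S$, and the first pays $|\{a\in A:u\in P_a\}|$. The least $\rho$ for which a $\rho$-hub exists is the value of this game. A mixed strategy of the second player is a length function with $\ell(S)=1$. Against it, the best star with center $v$ pays $\sum_a\delta(a,v)$. By the minimax theorem, the value is $\max_\ell\min_v\sum_a\delta(a,v)$.

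This maximum is the optimum of a linear program of polynomial size. Its variables are $\tau$, the lengths $\ell(u)\ge0$, and $\pi(a,u)$ for $a\in A$ and $u\in S$. We maximize $\tau$ subject to $\ell(S)=1$ and
\begin{align*}
 \pi(a,u)&\le\ell(u) &&\text{for } u\in N(a)\cap S,\\
 \pi(a,u)&\le\pi(a,u')+\ell(u) &&\text{for adjacent } u,u'\in S,\\
 \tau&\le\textstyle\sum_{a}\pi(a,v) &&\text{for } v\in S .
\end{align*}
Solve it and compare the optimum with $1+2\gamma$.
\end{proof}

\begin{lemma}[Components of small radius]\label{lem:radius}
Given $\ell$ with $\ell(S)=1$ and $\theta>0$, one can find in polynomial time a set $Z_0\subseteq S$ with $|Z_0|\le1/\theta^2$ and, for every component $D$ of $G[S\setminus Z_0]$, a vertex $v_D\in S$ such that $\dist_S(v_D,u)\le2\theta$ for all $u\in D$.
\end{lemma}

\begin{proof}
Start with $U:=S$ and $Z_0:=\emptyset$. Repeat the following while there are $u,v\in U$, possibly equal, with $2\theta<\dist_U(v,u)<\infty$. Take balls and layers in $U$ around $v$. By~\eqref{eq:layers}, some $r\in(\theta,2\theta]$ has $|\Lambda(r)|\le1/\theta$. Add $\Lambda(r)$ to $Z_0$, and remove $I(r)\cup\Lambda(r)$ from $U$.

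Follow a shortest path from $v$ to $u$ up to its first vertex at distance at least $r$. This prefix lies in $I(r)\cup\Lambda(r)$ and has length at least $r>\theta$. So there are at most $1/\theta$ rounds, and $|Z_0|\le1/\theta^2$. Each round removes a vertex, so there are also at most $|S|$ rounds.

By~\eqref{eq:layers}, a removed ball has no neighbor in what remains of $U$. Hence a component $D$ of $G[S\setminus Z_0]$ either lies in one removed ball or is a component of the final $G[U]$. In the first case let $v_D$ be the center of the ball. In the second case any vertex of $D$ will do.
\end{proof}

\begin{lemma}[Uncrossing]\label{lem:uncross}
Let $A\subseteq M\subseteq V(H)$. Let $\mathcal Y$ be a family of subsets of $S$ that covers $S\setminus M$, such that $w(Y)<c$ and $N_H(Y)\subseteq M$ for all $Y\in\mathcal Y$. In polynomial time one can find a nonempty set $Z\subseteq M\cap S$ such that $w(D)<c$ for every component $D$ of $G[S\setminus Z]$.
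\end{lemma}

\begin{proof}
All neighborhoods in this proof are taken in $H$. Let $Y,Y'\subseteq S$. A neighbor of $Y\setminus N[Y']$ is not in $Y'$, and it lies either in $N(Y)$ or in $Y\cap N[Y']$. Using this and its symmetric version,
\begin{align*}
 N(Y\setminus N[Y'])&\subseteq(N(Y)\setminus Y')\cup(N(Y')\cap Y),\\
 N(Y'\setminus N[Y])&\subseteq(N(Y')\setminus Y)\cup(N(Y)\cap Y').
\end{align*}
The four sets on the right partition $N(Y)$ and $N(Y')$ into two parts each. Since $w$ is a non-negative weighting of the neighborhood,
\begin{equation}\label{eq:posi}
 w(Y\setminus N[Y'])+w(Y'\setminus N[Y])\le w(Y)+w(Y').
\end{equation}

Suppose that two members $Y,Y'$ of the family intersect or are joined by an edge. By~\eqref{eq:posi} and symmetry, we may assume that $w(Y\setminus N[Y'])\le w(Y)$. Replace $Y$ by its proper subset $Y\setminus N[Y']$. The new neighborhood is contained in $N(Y)\cup N(Y')\subseteq M$. Each vertex removed from $Y$ lies in $Y'$ or in $M$. So the hypotheses still hold, and $\sum_{Y\in\mathcal Y}|Y|$ has decreased.

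Repeat until the members are pairwise disjoint and non-adjacent. Let $Z$ be the set of uncovered vertices of $S$, so that $Z\subseteq M$. A component $D$ of $G[S\setminus Z]$ lies in one member $Y$. Its neighbors are in $Z\cup A$, hence outside $Y$. Thus $N(D)\subseteq N(Y)$ and $w(D)<c$. Finally $Z\ne\emptyset$, since otherwise $S$ itself would be such a component, whereas $w(S)=c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}

\begin{proof}
Apply Lemma~\ref{lem:dual}. We are done if it reports a hub, so assume that it returns $\ell$. Apply Lemma~\ref{lem:radius} with $\theta:=\gamma/(2c)$ to obtain $Z_0$, and put
\[
 M:=\cover(H,A\cup Z_0).
\]
Then $|M|\le c_0(c+4c^2/\gamma^2)^3\le z$. Fix a component $D$ of $G[S\setminus Z_0]$.

\begin{claim}\label{cl:ball}
One can find a set $I$ with $D\subseteq I\subseteq S$ and $w(I)<c$.
\end{claim}

\begin{proof}
Take balls and layers in $S$ around $v:=v_D$, and let $A(r):=\{a\in A:\delta(a,v)\ge r\}$. Then
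\[
 \int_{2\theta}^\infty|A(r)|\,dr
 \ \ge\ \sum_{a\in A}\delta(a,v)-2\theta c
 \ >\ 1+\gamma
 \ \ge\ (1+\gamma)\int_{2\theta}^\infty|\Lambda(r)|\,dr .
\]
So $|A(r)|>(1+\gamma)|\Lambda(r)|$ for some $r>2\theta$. The ball $I:=I(r)$ contains $D$. It has no neighbor in $A(r)$, and its neighbors in $S$ lie in $\Lambda(r)$. Hence $w(I)\le c-|A(r)|+(1+\gamma)|\Lambda(r)|<c$.
\end{proof}

There may be arbitrarily many components $D$, and the boundaries of their balls are unrelated. The next claim moves all boundaries into $M$.

\begin{claim}\label{cl:move}
One can find a set $Y_D$ with $D\setminus M\subseteq Y_D\subseteq S$, $N_H(Y_D)\subseteq M$ and $w(Y_D)<c$.
\end{claim}

\begin{proof}
Let $I$ be as in Claim~\ref{cl:ball}, and put
\[
 A_0:=N_H(I)\cap A,\qquad F_0:=N_H(I)\cap S,\qquad Q:=N_H(D)\cap S .
\]
Then $Q\subseteq Z_0$, and $D\subseteq I$ gives $Q\subseteq I\cup F_0$ and $N_H(D)\subseteq Q\cup A_0$. A path in $H-A_0$ can leave $I$ only through $F_0$. Hence $F_0$ is a $(Q,A\setminus A_0)$-separator of $H-A_0$. By Lemma~\ref{lem:cover}, there is such a separator $F\subseteq M\setminus A_0$ with $|F|\le|F_0|$. We find one by a minimum cut computation in which only vertices of $M$ may be deleted.

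Let $Y_D$ be the set of vertices reachable from $D\setminus F$ in $H-(A_0\cup F)$. A path in this graph from $D$ to $A$ would leave $D$ through $Q$, contrary to the choice of $F$. Thus $Y_D\subseteq S$. Also $D\setminus M\subseteq Y_D$ and $N_H(Y_D)\subseteq A_0\cup F\subseteq M$. Finally,
\[
 w(Y_D)\le|A_0|+(1+\gamma)|F|\le|A_0|+(1+\gamma)|F_0|=w(I)<c .\qedhere
\]
\end{proof}

Since $Z_0\subseteq M$, the sets $Y_D$ cover $S\setminus M$. Lemma~\ref{lem:uncross} now gives a nonempty set $Z\subseteq M\cap S$ that satisfies~\eqref{eq:split}, and $|Z|\le|M|\le z$.
\end{proof}

\section{The case with a hub}\label{sec:hub}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Put $H:=G[N[S]]$ and $B:=N(S)$. For $x\in B$, let $s(x)$ and $t(x)$ be the total weights of the given walks that start and end at $x$, respectively. Put $\sigma:=s(B)=t(B)$. The function $s$ vanishes outside $A$, and $s(a)\le\kappa(a)\le1$ for $a\in A$.

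We first route these amounts without regard to which start is paired with which end.

\begin{claim}\label{cl:single}
There is a family $\mathcal G$ of weighted paths in $H$, possibly of length zero, such that weight $s(x)$ starts and weight $t(x)$ ends at each $x\in B$. Its load is at most $1$ on each $u\in S$, and at most $\kappa(u)$ on each $u\in B$.
\end{claim}

\begin{proof}
Give capacity $1$ to the vertices of $S$ and capacity $\kappa(u)$ to each $u\in B$. Add a source with an arc of capacity $s(x)$ to each $x\in B$, and a sink with an arc of capacity $t(x)$ from each $x\in B$. By the max-flow min-cut theorem, it suffices to show that every cut has capacity at least $\sigma$.

A cut consists of the source arcs into a set $B_s\subseteq B$, the sink arcs out of a set $B_t\subseteq B$, and vertex sets $B_0\subseteq B$ and $F\subseteq S$. Its capacity is $s(B_s)+t(B_t)+\kappa(B_0)+|F|$. The set $F$ separates $B\setminus(B_s\cup B_0)$ from $B\setminus(B_t\cup B_0)$ in $H-B_0$. By Lemma~\ref{lem:cover}, some $F'\subseteq M$ with $|F'|\le|F|$ does the same.

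Every given walk therefore starts in $B_s$, ends in $B_t$, or meets $B_0\cup F'$. Since $\kappa\le1$ on $M$, we obtain
\[
 \sigma\le s(B_s)+t(B_t)+\kappa(B_0)+\kappa(F')\le s(B_s)+t(B_t)+\kappa(B_0)+|F| .\qedhere
\]
\end{proof}

Now consider a given walk of positive weight from $a$ to $y$. Choose a path $P\in\mathcal G$ that ends at $y$, with probability proportional to its weight, and let $a'\in A$ be its first vertex. Independently, draw a star from the hub. The new walk follows $P_a$ to the center, follows $P_{a'}$ backwards to $a'$, and then follows $P$ to $y$.

The given walks that end at $y$ have total weight $t(y)$. So each path of $\mathcal G$ is used with expected total weight equal to its own weight. It follows that each $x\in A$ plays the role of $a$ with total weight $s(x)$, and the role of $a'$ with expected total weight $s(x)$.

The stars thus put expected load at most $\sum_{x\in A}2s(x)\Pr[u\in P_x]\le2\rho$ on a vertex $u\in S$, and $\mathcal G$ adds at most $1$. A vertex $u\in B$ can be internal to a new walk only by lying on $P$. These walks have expected total weight at most $\kappa(u)$.
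\end{proof}

\section{Bounded degree, general capacities and hypergraphs}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We simplify the decomposition so that no vertex is ever shared. Ignore the components of $G-T$ that have no neighbor. Every other component $D$ opens a phase with the region $(D,N(D))$. A child $D$ of a split node in the phase opened by $R$ also receives the private set $N(D)$. It joins that phase if $N(D)\cap N(R)\ne\emptyset$, and opens a new phase otherwise. No node is discarded. We output $X:=X_0$.

Inequalities~\eqref{eq:child} and~\eqref{eq:drift} hold as before, now with $A_D=N(D)$. So a path from the root has at most $k$ regions, and a child that opens a phase has at most $|N(R)|/(1+\gamma)$ neighbors. A vertex of $N(R)$ is adjacent to at most $\Delta$ nodes of any given depth, so a phase has at most $1+k^2\Delta$ regions. Every child of a split node $S$ is adjacent to $Z_S$, so $S$ has at most $z\Delta$ children. The root has at most $k\Delta$ children. The count in Lemma~\ref{lem:size} now gives $|X|=(k\Delta/\eps)^{O(\eps^{-1}\log k)}$.

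Take a routing in $\torso GX$ with all loads at most $1$, and define visits as in the proof of Theorem~\ref{thm:main}. Every visit goes to a hub leaf $S$ and has two private ends $a,a'$. Replace it by $P_a$ followed by the reverse of $P_{a'}$, in a star drawn from the hub. By~\eqref{eq:visits}, each $a\in N(S)$ is an end of visits to $S$ of total weight at most $1$. So the vertices of $S$ have load at most $1+2\gamma\le1+\eps$. The loads on $X$ do not increase.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
If $|V(G)|\le C$, return $X:=V(G)$. Otherwise, note that a routing of congestion $\lambda$ has total weight at most $\lambda C$. So lowering all larger capacities to $C$ changes no congestion, in $G$ or in any torso, and we may assume $1\le c(v)\le C$.

Put $g:=\lceil8/\eps\rceil$ and $p(v):=\lfloor g\,c(v)\rfloor$. Then $(g-1)c(v)\le p(v)\le g\,c(v)$. Form $G^*$ by replacing each vertex $v$ with $p(v)$ copies, and joining all copies of adjacent vertices. Its terminals are the at most $gC$ copies of terminals. Since $C<|V(G)|$, the graph $G^*$ has polynomial size. Apply Theorem~\ref{thm:main} with $\eps/2$ to obtain $X^*$, and let $X$ be the set of vertices that have a copy in $X^*$. The size bound follows.

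Given a demand $d$, spread each $d(t,t')$ evenly over the pairs of copies of $t$ and $t'$, and call the result $d^*$. A superscript on $\cg$ indicates the capacities used. Projecting copies to their originals gives $\cg^p_G(d)\le\cg_{G^*}(d^*)$.

Next, take a routing of $d$ in $\torso GX$. Expand the edges of each path into paths of $G$ with interiors outside $X$, and choose a uniformly random copy of each vertex. Vertices outside $X$ have no copy in $X^*$. So the resulting walk induces a path in $\torso{G^*}{X^*}$, and each copy of $v\in X$ receives at most a $1/p(v)$ fraction of the load of $v$. Hence $\cg_{\torso{G^*}{X^*}}(d^*)\le\cg^p_{\torso GX}(d)$. Altogether,
\[
 \cg^c_G(d)\le g\cg^p_G(d)\le g\Bigl(3+\frac\eps2\Bigr)\cg^p_{\torso GX}(d)
 \le\frac{3+\eps/2}{1-1/g}\,\cg^c_{\torso GX}(d)\le(3+\eps)\cg^c_{\torso GX}(d).
\]
The opposite inequality holds as in~\eqref{eq:easy}.
\end{proof}

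\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Delete isolated vertices and let $G$ be the bipartite incidence graph. A hyperedge $e$ keeps its capacity, and a vertex $v$ gets capacity $\sum_{e\ni v}c(e)$. Every path through $v$ uses a hyperedge that contains $v$, so the constraints at the vertices follow from those at the hyperedges. Thus $G$ and the hypergraph have the same congestion for every demand. The terminals of $G$ have total capacity $C$. Apply Corollary~\ref{cor:cap} and put $H:=\torso GX$.

Build a hypergraph on the vertex set $T\cup E(H)$. For each $x\in X$, it has a hyperedge $e_x$ with the capacity of $x$. This hyperedge consists of the edges of $H$ at $x$, together with $x$ itself if $x\in T$. Empty hyperedges are omitted. A terminal $t$ lies only in $e_t$, and distinct $e_x,e_y$ intersect exactly when $xy\in E(H)$. So paths between terminals correspond to those of $H$, and the load of $e_x$ equals the load of $x$. The hypergraph has at most $|X|$ hyperedges and at most $|X|^2$ vertices.
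\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that $k^{O(\log k)}$ vertices preserve all vertex-capacitated multicommodity flows between $k$ terminals up to a constant factor, and that such a set of vertices can be found in deterministic polynomial time. Corresponding statements hold for general capacities and for hypergraphs.

Two questions remain. The first is whether polynomial size is possible. Our recursion loses a polynomial factor in each of logarithmically many nested phases, mainly because a pair counts as rich only once it has polynomially many disjoint connections.

The second is whether quality $1+\eps$ is possible at quasi-polynomial size for unbounded degree. By Theorem~\ref{thm:degree}, it would be enough to reduce the maximum degree to a quasi-polynomial in $k$ while changing congestions by a factor of at most $1+\eps$. For multiway cuts, an exact reduction to degree $2k$ is given in~\cite{ESW26}. We do not know an analogue for flows.

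\end{document}
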